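\documentclass[reqno]{amsart}
\usepackage[left=3cm, right=3cm, bottom=4cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\H{\mathcal{H}}
\def\M{\mathcal{M}}
\def\V{\mathcal{V}}
\def\X{\mathcal{X}}
\newcommand{\mc}{\mathcal}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A difference of squares in de Branges spaces]{Sharp Constants in de Branges Spaces \\ from a Difference of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E22, 42A05, 11M26}
\keywords{De Branges spaces; reproducing kernels; extremal problems; low-lying zeros}

\begin{document}

\begin{abstract}
Ramos (2025) identified the best lower bound for multiplication by $(z-\alpha)^k$ in a de Branges space through the first positive zero of a $k\times k$ determinant. We give a short proof of this theorem. Once its Euler--Lagrange equation is factored as a difference of squares, the problem becomes a linear system whose coefficients are values of the reproducing kernel. No interpolation formula or infinite series is needed, and two of the three original conditions on the space can be dropped.
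\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give a simpler proof of the main result of Ramos \cite{R}, recalled below as Theorem A. Theorem \ref{KernelThm} solves the underlying extremal problem in terms of the reproducing kernel. Theorem \ref{DetThm} converts that solution into Theorem A, under weaker hypotheses. The case that is used in number theory is Corollary \ref{KSCor}.

\subsection{Zeros of \emph{L}-functions}
The Katz--Sarnak conjectures attach to a family of $L$-functions a symmetry type $G$ and a density $W_G$ for its normalized low-lying zeros. The densities have the form
\[
W_G(x)=1+\gamma\,\frac{\sin 2\pi x}{2\pi x}+\eta\,\boldsymbol{\delta}_0(x),
\]
where $(\gamma,\eta)=(0,0),(-1,0),(0,\frac12),(1,0),(-1,1)$ for $G={\rm U}$, Sp, O, SO(even), SO(odd), respectively. For $\Delta>0$, write $\H_{G,\pi\Delta}$ for the entire functions of exponential type at most $\pi\Delta$ that lie in $L^2(W_G(x)\,\d x)$. Carneiro, Chirre, and Milinovich \cite[Section 3]{CChiM} showed that this is the Paley--Wiener space of type $\pi\Delta$ with an equivalent norm. In particular it has a reproducing kernel $K_{G,\pi\Delta}$. For $\alpha\in\R$, put
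\begin{equation}\label{KSconst}
\mathbb A(G,\pi\Delta,\alpha):=\inf_{0\ne f\in\H_{G,\pi\Delta}}
\frac{\int_\R|(x-\alpha)f(x)|^2\,W_G(x)\,\d x}{\int_\R|f(x)|^2\,W_G(x)\,\d x}.
\end{equation}
Under the generalized Riemann hypothesis, a one-level density theorem with Fourier support in $(-\Delta,\Delta)$ makes $\sqrt{\mathbb A(G,\pi\Delta,\alpha)}$ an asymptotic upper bound for the distance from $\alpha$ to the nearest normalized zero in the family. For $\alpha=0$ this method is due to Hughes and Rudnick \cite{HR} and was developed in \cite{B,CChiM}. For $\alpha\neq0$ it is \cite[Theorem 1]{R}, where the precise assumptions can be found. Our concern is the evaluation of constants such as \eqref{KSconst}.

\subsection{Hilbert spaces of entire functions}
Write $f^*(z)=\overline{f(\bar z)}$. An entire function $E$ is \emph{Hermite--Biehler} if $|E^*|<|E|$ in the upper half-plane $\C^+$. Its de Branges space $\H(E)$ consists of the entire $f$ for which
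\[
\|f\|^2:=\int_\R|f(x)|^2\,|E(x)|^{-2}\,\d x<\infty
\]
and for which both $F=f/E$ and $F=f^*/E$ have bounded type and non-positive mean type in $\C^+$. These two conditions mean that $F$ is a quotient of bounded analytic functions in $\C^+$, and that $\limsup_{y\to\infty}y^{-1}\log|F(iy)|\le0$. Set
\[
A:=\tfrac12(E+E^*),\qquad B:=\tfrac i2(E-E^*),\qquad C:=B/A.
\]
Since $|E|\ne|E^*|$ off the real line, all zeros of $A$ are real.

We take just one fact from de Branges's theory \cite[Theorems 19 and 21]{dB}: $\H(E)$ is a Hilbert space, it contains the functions
\begin{equation}\label{Kernel}
z\mapsto K(w,z)=\frac{B(z)A(\overline w)-A(z)B(\overline w)}{\pi(z-\overline w)}\qquad(w\in\C),
\end{equation}
and $f(w)=\langle f,K(w,\cdot)\rangle$ for all $f\in\H(E)$ and $w\in\C$.

\subsection{An extremal problem in de Branges spaces}
Throughout, $k\ge1$ is an integer and $\alpha$ is real. Let $\X_k:=\{f\in\H(E):z^kf\in\H(E)\}$. When this space is non-trivial, the problem is to compute
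\begin{equation}\label{EP}
\lambda_0:=\inf_{0\ne f\in\X_k}\left(\frac{\|(z-\alpha)^kf\|}{\|f\|}\right)^{1/k}.
\end{equation}
In the notation of \cite{R}, $\lambda_0^{2k}=(\mathbb{EP})(E,k,\alpha)$. That paper works under three conditions:
\begin{enumerate}[\hspace{1cm}(C1)]
\item $E(x)\ne0$ for all $x\in\R$;
\item $E(ix)\in\R$ for all $x\in\R$;
\item $A\notin\H(E)$.
\end{enumerate}
Put $\omega:=e^{i\pi/k}$ and define the $k\times k$ matrix $\V(\lambda)$ by
\[
\V(\lambda)_{lj}:=\sum_{r=0}^{2k-1}\omega^{-r(l+j-1)}\,C(\alpha+\omega^r\lambda)\qquad(1\le l,j\le k).
\]

\begin{theoremA}[cf. {\cite[Theorem 4]{R}}]
If the Hermite--Biehler function $E$ satisfies {\rm (C1)--(C3)} and $\X_k\ne\{0\}$, then $\lambda_0$ is the smallest positive zero of
\begin{equation}\label{RamosDet}
D(\lambda):=A(\alpha+\lambda)\,A(\alpha-\lambda)\det\V(\lambda).
\end{equation}
\end{theoremA}

Where $A(\alpha+\lambda)A(\alpha-\lambda)=0$, the entries of $\V$ may have poles, and $D(\lambda)$ is understood as a limit. The existence of this limit is part of Theorem \ref{DetThm}.

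The case $k=1$, $\alpha=0$ of \eqref{EP} was solved in \cite[Theorem 14]{CChiM}; see \cite{CIR} for a related argument by quadrature. Carneiro et al.\ \cite[Section 8]{CMCP} treated $\alpha=0$ and all $k$, and the proof in \cite{R} extends their method. It samples $f$ at the zeros of $A$, which gives a problem for sequences with $k$ linear constraints. It then eliminates $k$ coordinates, solves the Lagrange multiplier equations with the help of an a priori bound for $\lambda_0$, and sums the resulting series by the partial fraction expansion of $C$. One exceptional position of $\alpha$ requires a further argument with the phase function of $E$.

We replace these steps by the identity
\[
(x-\alpha)^{2k}-\lambda^{2k}=\big((x-\alpha)^k-\lambda^k\big)\big((x-\alpha)^k+\lambda^k\big).
\]
The zeros of the two factors are described by the $k$-th roots of $-1$ and of $1$, namely
\[
u_a:=\omega^{2a-1}\quad\text{and}\quad v_b:=\omega^{2b}\qquad(1\le a,b\le k).
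\]
For $\lambda>0$, we pair the two sets of zeros through the reproducing kernel:
\[
\M(\lambda)_{ab}:=K(\alpha+\lambda\overline{u_a},\,\alpha+\lambda v_b)\qquad(1\le a,b\le k).
\]

\begin{theorem}\label{KernelThm}
Let $E$ be a Hermite--Biehler function satisfying {\rm (C1)}, with $\X_k\ne\{0\}$. Then $\lambda_0$ is the smallest positive zero of $\det\M(\lambda)$. The extremizers of \eqref{EP} are exactly the functions
\[
f(z)=\frac{\sum_{a=1}^kc_a\,K(\alpha+\lambda_0\overline{u_a},z)}{(z-\alpha)^k-\lambda_0^k},
\]
where $c=(c_1,\dots,c_k)\in\C^k$ is a non-zero row vector with $c\,\M(\lambda_0)=0$.
\end{theorem}

\begin{theorem}\label{DetThm}
For every Hermite--Biehler function $E$, the function $D$ in \eqref{RamosDet} extends continuously to $(0,\infty)$ and has the same zeros there as $\det\M$. Consequently Theorem A holds, even without {\rm (C2)} and {\rm (C3)}.
\end{theorem}

For $k=1$ the matrix $\M(\lambda)$ is a single value of the kernel, and we also recover the evaluation of \eqref{KSconst}.

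\begin{corollary}[cf. {\cite[Theorem 2]{R}}]\label{KSCor}
For each of the five symmetry types, $\sqrt{\mathbb A(G,\pi\Delta,\alpha)}$ is the smallest positive zero of $\lambda\mapsto K_{G,\pi\Delta}(\alpha+\lambda,\alpha-\lambda)$.
\end{corollary}

\noindent{\sc Remark.} Several ingredients are borrowed. Extremizers are produced by the usual compactness argument, as in \cite{CMCP} and \cite[Proposition 5]{R}. Lemma \ref{DivLemma} is a form of the familiar division property of de Branges spaces. The factorization is analogous to that of the biharmonic equation in the classical clamped plate problem. The computation in Section \ref{DetSec} is an instance of the relation between Loewner and Hankel matrices studied by Fiedler \cite{F}. What we need of each is proved below. Our contribution is the observation that the factorization reduces \eqref{EP} directly to the matrix $\M$.

\section{Proof of Theorem \ref{KernelThm}: the Extremal Problem}

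We first note that, under (C1),
\begin{equation}\label{Div}
g\in\H(E),\quad R\text{ rational and bounded at }\infty,\quad Rg\text{ entire}\quad\Longrightarrow\quad Rg\in\H(E).
\end{equation}
Indeed, $Rg/E$ is continuous on $\R$ and is $O(|g/E|)$ at infinity, so it is square-integrable. The rational functions $R$ and $R^*$ are quotients of bounded analytic functions in $\C^+$, as one sees by dividing numerator and denominator by a power of $z+i$. Being bounded at infinity, they do not increase mean type.

In particular, if $f\in\X_k$ and $q$ is a polynomial of degree at most $k$, then $qf=(q/z^k)\,z^kf\in\H(E)$.

\begin{lemma}\label{DivLemma}
Assume {\rm (C1)} and $\X_k\neq\{0\}$. Let $q(z)=(z-w_1)\cdots(z-w_k)$, with distinct $w_j\in\C$. Then
\[
q\X_k=\{g\in\H(E):g(w_1)=\dots=g(w_k)=0\},
\]
and $K(w_1,\cdot),\dots,K(w_k,\cdot)$ form a basis of $(q\X_k)^\perp$.
\end{lemma}

\begin{proof}
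We have just seen the inclusion from left to right. If $g\in\H(E)$ vanishes at every $w_j$, then $g/q$ and $z^kg/q$ belong to $\H(E)$ by \eqref{Div}, which gives the other inclusion. Thus $q\X_k$ is the orthogonal complement of the $k$ kernels, and so they span $(q\X_k)^\perp$.

For linear independence, take $0\ne f\in\X_k$. By \eqref{Div} we may divide out any zeros of $f$ at the $w_j$ without leaving $\X_k$, so assume there are none. Then $qf/(z-w_j)\in\H(E)$ is orthogonal to $K(w_i,\cdot)$ for $i\ne j$, but not for $i=j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KernelThm}]
Write $p(z):=(z-\alpha)^k$.

\smallskip
\noindent\emph{Step 1: the infimum is attained.} Choose $f_n\in\X_k$ with $\|f_n\|=1$ and $\|pf_n\|\to\lambda_0^k$. Along a subsequence, $f_n$ and $pf_n$ converge weakly in $\H(E)$, hence pointwise, so their limits have the form $f$ and $pf$. Then $\|pf\|\le\lambda_0^k$, and $f\in\X_k$ by \eqref{Div}. For $T>0$,
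\[
\int_{|x-\alpha|\le T}|f_n(x)|^2\,|E(x)|^{-2}\,\d x\ \ge\ 1-T^{-2k}\|pf_n\|^2.
\]
Since $|f_n(x)|^2\le K(x,x)$, which is locally bounded, dominated convergence lets us send $n\to\infty$. Sending $T\to\infty$ afterwards gives $\|f\|\ge1$. So $f$ is an extremizer, and $\lambda_0>0$ because $pf\ne0$.

\smallskip
\noindent\emph{Step 2: the Euler--Lagrange equation.} For $\lambda>0$, consider the Hermitian form
\[
Q_\lambda(f,h):=\langle pf,ph\rangle-\lambda^{2k}\langle f,h\rangle
\]
on $\X_k$, and its null space $\mc N_\lambda:=\{f\in\X_k:Q_\lambda(f,h)=0\text{ for all }h\in\X_k\}$. If $0\ne f\in\mc N_\lambda$, then taking $h=f$ gives $\|pf\|=\lambda^k\|f\|$. Hence $\lambda\ge\lambda_0$, and $f$ is an extremizer if $\lambda=\lambda_0$. Conversely, $Q_{\lambda_0}$ is positive semidefinite and $Q_{\lambda_0}(f,f)=0$ for every extremizer $f$, so $f\in\mc N_{\lambda_0}$ by the Cauchy--Schwarz inequality. By Step 1, therefore, $\lambda_0$ is the smallest $\lambda>0$ with $\mc N_\lambda\ne\{0\}$, and the extremizers are the non-zero elements of $\mc N_{\lambda_0}$.

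\smallskip
\noindent\emph{Step 3: factoring.} Since $p$ is real on $\R$,
\[
Q_\lambda(f,h)=\int_\R\big(p(x)^2-\lambda^{2k}\big)\,\frac{f(x)\overline{h(x)}}{|E(x)|^{2}}\,\d x=\big\langle(p-\lambda^k)f,\ (p+\lambda^k)h\big\rangle.
\]
Thus multiplication by $p-\lambda^k$ maps $\mc N_\lambda$ bijectively onto
\begin{equation}\label{Intersection}
\big((p+\lambda^k)\X_k\big)^\perp\ \cap\ (p-\lambda^k)\X_k.
\end{equation}
The zeros of $p+\lambda^k$ are the $k$ distinct points $\alpha+\lambda\overline{u_a}$, and those of $p-\lambda^k$ are the $k$ distinct points $\alpha+\lambda v_b$. By Lemma \ref{DivLemma}, the first space in \eqref{Intersection} is parametrized bijectively by
\[
g=\sum_{a=1}^kc_a\,K(\alpha+\lambda\overline{u_a},\cdot),\qquad c\in\C^k.
\]
By the same lemma, $g$ lies in the second space exactly when $g(\alpha+\lambda v_b)=0$ for all $b$, that is, when $c\,\M(\lambda)=0$. So $c\mapsto g/(p-\lambda^k)$ is a linear isomorphism from the left null space of $\M(\lambda)$ onto $\mc N_\lambda$. Together with Step 2, this proves the theorem.
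\end{proof}

\subsection{Proof of Corollary \ref{KSCor}}
The argument above applies to any reproducing kernel Hilbert space of entire functions that satisfies \eqref{Div}, has $K(x,x)$ locally bounded on $\R$, and carries the $L^2$ norm of a locally finite positive measure on $\R$. The first two properties are clear for the Paley--Wiener space and survive a change to an equivalent norm. Hence $\H_{G,\pi\Delta}$ has all three, with the measure $W_G(x)\,\d x$. Its subspace $\X_1$ contains $z^{-2}\sin^2(\pi\Delta z/2)$, and the quotient in \eqref{KSconst} is infinite outside $\X_1$. For $k=1$ we have $u_1=-1$ and $v_1=1$, so $\M(\lambda)$ is the complex conjugate of $K_{G,\pi\Delta}(\alpha+\lambda,\alpha-\lambda)$. \qed

\section{Proof of Theorem \ref{DetThm}: Comparing the Determinants}\label{DetSec}

Let $\lambda>0$ satisfy $A(\alpha+\lambda)A(\alpha-\lambda)\ne0$, which excludes only a discrete set. As $A$ has only real zeros, it vanishes at none of the points $\alpha+\omega^r\lambda$. By \eqref{Kernel},
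\begin{equation}\label{Loewner}
\M(\lambda)_{ab}=\frac{A(\alpha+\lambda u_a)\,A(\alpha+\lambda v_b)}{\pi\lambda}\,\mc L_{ab},
\qquad\text{where}\quad
\mc L_{ab}:=\frac{C(\alpha+\lambda v_b)-C(\alpha+\lambda u_a)}{v_b-u_a}.
\end{equation}
We show that $\V(\lambda)$ is a discrete Fourier transform of $\mc L$. From $v_b^k-u_a^k=2$ we get
\[
\frac{2}{v_b-u_a}=\sum_{m=1}^ku_a^{m-1}v_b^{k-m}.
\]
Since $\sum_au_a^n=\sum_bv_b^n=0$ for $0<|n|<k$, it follows that, for $1\le l,j\le k$,
\[
\sum_{a=1}^k\frac{u_a^{1-l}}{v_b-u_a}=\frac k2\,v_b^{k-l}=\frac k2\,v_b^{-l}
\qquad\text{and}\qquad
\sum_{b=1}^k\frac{v_b^{1-j}}{v_b-u_a}=\frac k2\,u_a^{k-j}=-\frac k2\,u_a^{-j}.
\]
The $u_a$ and $v_b$ together run through $1,\omega,\dots,\omega^{2k-1}$, so
\[
\sum_{a,b=1}^ku_a^{1-l}\,\mc L_{ab}\,v_b^{1-j}
=\frac k2\sum_{b=1}^kv_b^{1-l-j}\,C(\alpha+\lambda v_b)+\frac k2\sum_{a=1}^ku_a^{1-l-j}\,C(\alpha+\lambda u_a)
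=\frac k2\,\V(\lambda)_{lj}.
\]
The Vandermonde matrices $(u_a^{1-l})$ and $(v_b^{1-j})$ are invertible and depend only on $k$. Taking determinants here and in \eqref{Loewner}, we find a constant $\kappa_k\ne0$ such that
\[
\lambda^k\det\M(\lambda)=\kappa_k\,D(\lambda)\prod_{\substack{0<r<2k\\ r\ne k}}A(\alpha+\omega^r\lambda).
\]
The left-hand side is continuous on $(0,\infty)$. The product is continuous and never zero there, because its arguments are not real. Dividing by it extends $D$ continuously to $(0,\infty)$, with the same zeros as $\det\M$. By Theorem \ref{KernelThm}, the smallest of these zeros is $\lambda_0$ whenever (C1) holds and $\X_k\neq\{0\}$. \qed

\section{Concluding Remarks}

As an illustration, take $E(z)=e^{-iz}$ and $k=2$. Then $K(w,z)=\sin(z-\overline w)/\big(\pi(z-\overline w)\big)$, and for every $\alpha$
\[
\det\M(\lambda)=\left(\frac{\sin((1+i)\lambda)}{\pi(1+i)\lambda}\right)^2-\left(\frac{\sin((1-i)\lambda)}{\pi(1-i)\lambda}\right)^2=\frac{1-\cos2\lambda\,\cosh2\lambda}{2i\pi^2\lambda^2}.
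\]
This vanishes at the solutions of the classical frequency equation of a clamped beam. The first is $\lambda_0=2.365\ldots$, in agreement with the value tabulated in \cite{CMCP}.

Finally, the one remaining condition (C1) cannot simply be deleted from our version of Theorem A. Let $E$ be as in Theorem \ref{KernelThm}, pick a real $x_0$ with $0<|x_0-\alpha|<\lambda_0$, and put $E_1:=(z-x_0)E$. Multiplication by $z-x_0$ is an isometry of $\H(E)$ onto $\H(E_1)$, so the two spaces have the same $\lambda_0$. They also have the same function $C$. However, $D(\lambda)$ acquires the factor $(\alpha-x_0)^2-\lambda^2$, and with it a positive zero smaller than $\lambda_0$.

\end{document}
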